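\documentclass[a4paper,oneside,11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\W}{\mathrm W}
\newcommand{\scrC}{\mathscr C}
\newcommand{\scrO}{\mathscr O}
\newcommand{\calF}{\mathcal F}
\newcommand{\calI}{\mathcal I}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bp}{\mathbf p}
\newcommand{\bh}{\mathbf h}
\newcommand{\fp}{\mathfrak p}
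\newcommand{\up}{\underline p}
\newcommand{\ind}{\mathbf 1}
\setlist{itemsep=1pt,topsep=3pt}

\begin{document}

\title{A short proof of the cube-root window for\\ near-critical random bond FK-percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Avérous and Mahfouf proved that FK-percolation with $1<q\le4$ and independent, suitably centred edge parameters keeps the box-crossing property up to scale $N$ when the parameters fluctuate by $c\,\widetilde\W(N)^{1/3}\log(N)^{-2}$, where $\widetilde\W$ is a corrected form of the deterministic critical window. We give a short proof of this theorem, with the same hypotheses and the same probability bound. The environment is squeezed between two auxiliary ones, built so that the probability of every event is a discrete martingale. These martingales are controlled by a general inequality which bounds third cumulants in terms of covariances. The only geometric input concerns the homogeneous model. No arm events, stochastic calculus or Skorokhod embeddings are used.
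\end{abstract}

\section{Introduction}

\subsection{General context}

FK-percolation is a family of dependent percolation models, indexed by an edge parameter $p$ and a cluster weight $q$, which contains Bernoulli percolation and the graphical representations of the Ising and Potts models. On the square lattice and for $1\le q\le4$, its phase transition occurs at $p_c=\sqrt q/(1+\sqrt q)$ \cite{BDC} and is continuous \cite{DST}. In a box of size $N$, crossing probabilities stay non-degenerate while $|p-p_c|$ is at most of the order of the \emph{critical window} $\W(N)$. This window was expressed in terms of the critical model by Kesten \cite{Kes} for $q=1$, and by Duminil-Copin and Manolescu \cite{DCM} for $1<q\le4$.

When the edge parameters are random, their effects partly cancel and much larger deviations are allowed. Mahfouf \cite{Mah} reached the cube root of the deterministic window for the Ising model, up to logarithms, by deforming $s$-embeddings. Avérous and Mahfouf \cite{AM} obtained the corresponding result for all $1<q\le4$, and their theorem is our subject. Other regimes of disorder have been studied too. For $q>4$, disorder rounds the transition \cite{AW}, on a length scale found in \cite{SS}. For $q=2$, the preprint \cite{OAI} announces quenched convergence of interfaces under fixed, weak, symmetric two-valued disorder.

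The argument of \cite{AM} is the only one we know of for general $q$. It moves the parameters along Brownian motions with drift, and uses It\^o's formula to follow crossing probabilities, mixing rates and five families of arm events. The resulting terms are estimated geometrically, which requires extending the couplings, quasi-multiplicativity and cumulant bounds of \cite{DCM} to inhomogeneous environments. General laws are then reached through Skorokhod embeddings, with tail bounds on the stopping times. The proof below applies the results of \cite{DCM} only to the homogeneous model. About inhomogeneous models it uses only the FKG lattice condition, monotonicity and the domain Markov property.

\subsection{Setting and notations}

Fix $1<q\le4$ and write $\ell(p):=\log\frac p{1-p}$. Let $G$ be a finite subgraph of $\bbZ^2$, let $\xi$ be a partition of its boundary and let $\up=(p_e)$ be an \emph{environment}, that is, a family of parameters in $(0,1)$. The FK measure on $G$ is
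\[
\phi^\xi_{G,\up}[\omega]\ \propto\ q^{k(\omega^\xi)}\exp\Big(\sum_e\ell(p_e)\,\omega_e\Big),\qquad \omega\in\{0,1\}^{E(G)},
\]
where $k(\omega^\xi)$ counts the clusters after each class of $\xi$ has been identified to a point. Free and wired boundary conditions are denoted by $0$ and $1$, and $\phi_p$ is the unique full-plane measure with constant parameter $p$.

We locate an edge at its bottom-left endpoint, measure distances in the sup norm, and write $\Lambda_r(e)$ for the box of radius $r$ around $e$. As in \cite[Definition 1.5]{DCM} and \cite[Definition 2.1]{AM}, the \emph{mixing rate} is
\[
\Delta_p(r):=\phi^1_{\Lambda_r(e),p}[\omega_e]-\phi^0_{\Lambda_r(e),p}[\omega_e],\qquad \Delta:=\Delta_{p_c}.
\]
It is positive and non-increasing in $r$. Set
\[
\W(N):=\frac1{N^2\Delta(N)},\qquad
\Gamma(N):=\sum_{r\le N}r\Delta(r)^4,\qquad
\widetilde\W(N):=\W(N)\,\Gamma(N)^{-1/2}.
\]
In \cite{AM}, $\W(N)$ is defined through crossing probabilities. The two definitions agree up to multiplicative constants by \cite{DCM}, and such constants do not affect the statements below.

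Let $\bbT_N=(\bbZ/N\bbZ)^2$, with edge set $E_N$. The next two definitions are Definitions 1.3 and 1.4 of \cite{AM}.

\begin{definition}\label{def:env}
Let $\fp=(\bp_e)_{e\in E_N}$ be real random variables under a probability $\bP$. Put $\sigma_e^2:=\bE[(\bp_e-p_c)^2]$, $\Sigma_\fp:=\max_e\sigma_e$ and $\mu(q):=\frac{q-1}{2\sqrt q}$. Consider the following conditions, with constants uniform in $e$ and $N$.
\begin{itemize}
\item[1.] The $\bp_e$ are independent.
\item[2A.] $\bE[\bp_e]=p_c$.
\item[2B.] $\bE[\bp_e]=p_c-\mu(q)\sigma_e^2+O(\sigma_e^3)$.
\item[3.] $\bP[|\bp_e-p_c|>s]\le C_0\exp(-c_0s/\sigma_e)$ for all $s>0$.
\end{itemize}
Conditions 1, 2A, 3 form the property $(\star)^{\rm A}_N$, and conditions 1, 2B, 3 form $(\star)^{\rm B}_N$.
\end{definition}

A \emph{$2$ by $1$ rectangle} $\calR$ of size $R$ has dimensions $R\times R/2$ or $R/2\times R$. For any rectangle, $\calR'$ is the concentric rectangle with doubled sides. For $\bullet\in\{h,v\}$, the events $\scrC_\bullet(\calR)$ and $\scrC^\star_\bullet(\calR)$ ask for a primal, respectively dual, crossing of $\calR$ in the horizontal or vertical direction.

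\begin{definition}
The FK measure $\phi_{\bbT_N,\up}$ on the torus belongs to $\mathrm{RSW}(\delta,N)$ if every $2$ by $1$ rectangle $\calR\subset\bbT_N$ of size $1\le R\le N/4$ satisfies
\begin{equation}\label{eq:RSW}
\phi^0_{\calR',\up}[\scrC_\bullet(\calR)]\ge\delta
\quad\text{and}\quad
\phi^1_{\calR',\up}[\scrC^\star_\bullet(\calR)]\ge\delta,
\qquad \bullet\in\{h,v\}.
\end{equation}
\end{definition}

This property involves only measures on planar rectangles, so all our work takes place in $\bbZ^2$. We count it as failing if some parameter is outside $(0,1)$. There is no rectangle to consider for $N<4$, and we assume $N\ge4$ throughout.

\medskip
\emph{Notational convention.} The constants $c,C>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $q$ in Sections \ref{sec:estimates} and \ref{sec:bounded}. In the two theorems below and in Section \ref{sec:general} they may also depend on the constants of Definition \ref{def:env}, as they do in \cite{AM}.

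\subsection{Main results}

Centring the parameters at $p_c$ gives the square root of the deterministic window.

\begin{theorem}[{\cite[Theorem 1.5]{AM}}]\label{thm:A}
There exist $\delta=\delta(q)>0$ and $c>0$ such that, if $\fp$ satisfies $(\star)^{\rm A}_N$ and $\Sigma_\fp\le c\,\W(N)^{1/2}$, then
\[
\bP\big[\phi_{\bbT_N,\fp}\notin\mathrm{RSW}(\delta,N)\big]\lesssim
\exp\bigg[-cN^c\Big(\frac{\W(N)^{1/2}}{\Sigma_\fp}\Big)^{1/2}\bigg].
\]
\end{theorem}

The main theorem of \cite{AM} states that the second centring gives the cube root.

\begin{theorem}[{\cite[Theorem 1.6]{AM}}]\label{thm:B}
There exist $\delta=\delta(q)>0$ and $c>0$ such that, if $\fp$ satisfies $(\star)^{\rm B}_N$ and $\Sigma_\fp\le c\,\widetilde\W(N)^{1/3}\log(N)^{-2}$, then
\[
\bP\big[\phi_{\bbT_N,\fp}\notin\mathrm{RSW}(\delta,N)\big]\lesssim
\exp\bigg[-c\Big(\frac{\widetilde\W(N)^{1/3}}{\Sigma_\fp}\Big)^{1/2}\bigg].
\]
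\end{theorem}

We prove both theorems by one argument. It does not use the value of the exponent of $\Delta$, for which see \cite{LWZ,MT}. We do not revisit the further results of \cite{AM} on dependent environments and on $q=1$.

The proof inserts the disorder one edge at a time, with a small correction that makes the FK measure a martingale. We run this process twice, starting slightly below and slightly above $p_c$. If the corrections are smaller than the initial shifts, the two final environments lie on either side of the true one, and monotonicity gives \eqref{eq:RSW}. Along the process, probabilities are driven by covariances, and covariances are driven by third cumulants. Two short lemmas close this system. Upper bounds on covariances imply that linear functions of $\omega$ are sub-Gaussian (Lemma \ref{lem:subgaussian}), and this in turn bounds the third cumulants in terms of the covariances (Lemma \ref{lem:cumulant}).

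Several ingredients are borrowed. Corrections that turn probabilities into martingales appear in \cite[Section 4.4]{AM} and \cite{Mah}, where they serve to construct dependent environments. Our discrete version is a linear-tilt process in the sense of Chen and Eldan \cite{CE}, a relative of Eldan's stochastic localization \cite{Eld}. The random order of the coordinates and the evolution of the covariance are standard in that theory; see also \cite{AKV}. The breaking time and the use of crossings shielded by circuits follow \cite[Section 3.1]{AM}. Lemma \ref{lem:cumulant} combines the level-one inequality of Talagrand \cite{Tal} with the folding of two copies of a measure \cite{BG}. Gandolfi \cite{Gan} observed that folding preserves the lattice condition, and the resulting positivity is a coefficientwise FKG inequality, as in \cite{CP}. What we add is the use of this combination in place of the geometric estimates, the sub-Gaussian bound that it needs, and the two-sided comparison.

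\section{Scaling relations and covariance estimates}\label{sec:estimates}

\subsection{Standard facts and the homogeneous setup}

The measures $\phi^\xi_{G,\up}$ have the domain Markov property, and they are stochastically increasing in $\xi$ and in $\up$. They satisfy the \emph{lattice condition} $\nu[x\vee y]\,\nu[x\wedge y]\ge\nu[x]\,\nu[y]$, which implies the FKG inequality; see \cite{Gri}.

If $\up$ equals $p$ outside a finite set, let $\phi_{\up}$ be the probability measure with density proportional to $\exp(\sum_e(\ell(p_e)-\ell(p))\omega_e)$ with respect to $\phi_p$. It is the weak limit of $\phi^0_{G,\up}$ as $G\uparrow\bbZ^2$. Hence its restriction to a box $G$ is a mixture of the measures $\phi^\xi_{G,\up}$. Its marginals on finite sets satisfy the lattice condition, since this condition passes to marginals \cite{KR} and to limits.

Let $\scrO(\calR)$, respectively $\scrO^\star(\calR)$, be the event that a primal, respectively dual, circuit in $\calR'\setminus\calR$ surrounds $\calR$. Conditioning on the outermost circuit shows that every increasing event $A$ determined by the edges of $\calR$ satisfies
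\begin{equation}\label{eq:circuit}
\phi_{\up}[A\mid\scrO^\star(\calR)]\le\phi^0_{\calR',\up}[A]\le\phi^1_{\calR',\up}[A]\le\phi_{\up}[A\mid\scrO(\calR)].
\end{equation}

At criticality, self-duality and uniqueness give $\phi_{p_c}[\omega_e]=\frac12$. Everything else that we need about the homogeneous model is in the next statement.

\begin{theorem}[Duminil-Copin and Manolescu \cite{DCM}]\label{thm:DCM}
There exist $\alpha,\eta,\delta>0$, depending only on $q$, such that the following holds whenever $|\ell(p)-\ell(p_c)|\le\eta\W(N)$.
\begin{enumerate}[label=(\roman*)]
\item For all $1\le r\le R$, one has $r^2\Delta(r)\lesssim(r/R)^\alpha R^2\Delta(R)$ and $\Delta(r)\lesssim r^{-\alpha}$.
\item For $1\le r\le N$, one has $\Delta_p(r)\lesssim\Delta(r)$.
\item For edges $e,f$ at distance $r\in[1,N]$, one has $\Cov_{\phi_p}(\omega_e,\omega_f)\lesssim\Delta(r)^2$.
\item The events $\scrO(\Lambda_r(e))$ and $\scrO^\star(\Lambda_r(e))$, for $1\le r\le N$, have $\phi_p$-probability at least $2\delta$. So do $\scrC_\bullet(\calR)\cap\scrO^\star(\calR)$ and $\scrC^\star_\bullet(\calR)\cap\scrO(\calR)$, for $2$ by $1$ rectangles of size $8\le R\le N$.
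\end{enumerate}
\end{theorem}

The first bound in (i) is Theorem 1.6(ii) with Proposition 1.8 of \cite{DCM}, and the second is the usual polynomial mixing bound. The other items are proved there at all scales below the characteristic length $L(p)$. The scaling relation $L(p)^2\Delta(L(p))\asymp|p-p_c|^{-1}$ of that paper, together with (i), gives $L(p)\ge4N$ when $\eta$ is small. Item (ii) is then Theorem 1.6(iii). Item (iii) follows from (ii) and the estimate $\Cov_{\phi_p}(\omega_e,\omega_f)\asymp\Delta_p(r)^2$ of \cite[Section 5]{DCM}, also quoted in \cite[Theorem 2.2]{AM}. Item (iv) is the standard consequence of the crossing estimates of \cite[Theorem 2.1]{DCM}, which are uniform in the boundary conditions.

From now on $\alpha,\eta,\delta$ are fixed, and we abbreviate
\[
\W:=\W(N),\qquad\Gamma:=\Gamma(N),\qquad w:=\widetilde\W(N)^{1/3},\qquad\text{so that}\quad w^3\sqrt\Gamma=\W.
\]
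Note that $\Gamma\gtrsim1$ and $N^{-2}\le\W\lesssim1$, whence $w^3\lesssim\W$ and $w\lesssim1$. The next lemma is checked in the Appendix.

\begin{lemma}\label{lem:window}
One has $r\Delta(r)\lesssim(r/N)^{\alpha/3}w^{-1}$ for $1\le r\le N$. Moreover, $w\gtrsim N^{\alpha/6}\,\W^{1/2}$.
\end{lemma}

\subsection{Linear statistics in non-translation invariant environments}

The sub-Gaussian norm of $X$ under a probability measure $\nu$ is
\[
\|X\|_\nu:=\inf\big\{u>0:\ \nu[\exp(X^2/u^2)]\le2\big\}.
\]
It is a norm, and it is at most $2\sup|X|$. Independent centred variables satisfy $\|\sum_iX_i\|^2\le C\sum_i\|X_i\|^2$ with an absolute constant \cite[Proposition 2.6.1]{Ver}.

Let $E$ be a set of edges of $[0,N]^2$. For $v\in\bbR^E$, write $|v|_1,|v|_2,|v|_\infty$ for the usual norms, and put
\[
X_v^\nu:=\sum_{e\in E}v_e\,(\omega_e-\nu[\omega_e]).
\]

\begin{lemma}\label{lem:subgaussian}
Let $\up$ be constant outside $E$, and assume that
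\begin{equation}\label{eq:mixing}
\phi^1_{\Lambda_{2r}(e),\up}[\omega_e]-\phi^0_{\Lambda_{2r}(e),\up}[\omega_e]\le K\Delta(r)
\qquad\text{for all }e\in E,\ 1\le r\le N.
\end{equation}
Then $\nu=\phi_{\up}$ satisfies $\|X^\nu_v\|_\nu\le C(q,K)\,w^{-1}|v|_2$ for all $v\in\bbR^E$.
\end{lemma}

\begin{proof}
For $x\in r\bbZ^2$, the \emph{$r$-block} $Q$ at $x$ consists of the edges of $E$ located in $x+[0,r)^2$. Let $Q^+$ be the box with vertices in $x+[-2r,3r)^2$. It contains $\Lambda_{2r}(e)$ for each $e\in Q$. Let $u(r)$ be the supremum of $\|X_v^\nu\|_\nu$ over all $r$-blocks $Q$, all $v$ supported on $Q$ with $|v|_2\le1$, and all mixtures $\nu$ of the measures $\phi^\xi_{Q^+,\up}$.

\paragraph{Step 1: Passing from one scale to the next.}
We claim that there is an absolute constant $C_*$ such that, for all integers $M\ge2$ and $r\le N$,
\begin{equation}\label{eq:recursion}
u(Mr)\le C_*\big(u(r)+KMr\Delta(r)\big).
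\end{equation}
Take $Q,v,\nu$ as in the definition of $u(Mr)$. Sort the $r$-blocks $b\subset Q$ into $25$ classes according to their position modulo $5r$. Within a class, the boxes $b^+\subset Q^+$ are disjoint. Splitting $v$ by class and by sign costs a factor $50$, so we may assume that $v\ge0$ and that $v$ is supported on one class.

For $i\in\{0,1\}$, let $\pi^i$ be the product of the measures $\phi^i_{b^+,\up}$ over this class. Revealing the boxes one after another shows that the restriction of $\nu$ to their union lies stochastically between $\pi^0$ and $\pi^1$. The function $X:=X_v^\nu$ is increasing, so its positive and negative parts give
\[
\|X\|_\nu\le\|X_+\|_\nu+\|X_-\|_\nu\le\|X\|_{\pi^1}+\|X\|_{\pi^0}.
\]
Under $\pi^i$, the variable $X-\pi^i[X]$ is a sum of independent centred terms, one for each $b$, with norms at most $u(r)|v\ind_b|_2$. Its norm is therefore at most an absolute constant times $u(r)$. Moreover, for $e$ in the support of $v$, both $\pi^i[\omega_e]$ and $\nu[\omega_e]$ lie between the two probabilities in \eqref{eq:mixing}. Hence
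\[
|\pi^i[X]|\le K\Delta(r)|v|_1\le\sqrt2\,KMr\Delta(r),
\]
and \eqref{eq:recursion} follows.

\paragraph{Step 2: Iterating.}
Fix $M$ with $M^{\alpha/3}\ge2C_*$ and put $U(r):=w\,(N/r)^{\alpha/3}u(r)$. By \eqref{eq:recursion} and Lemma \ref{lem:window},
\[
U(Mr)\le\tfrac12U(r)+CKM\qquad\text{for }r\le N.
\]
Since $u(1)\le4$, the case $r=1$ of Lemma \ref{lem:window} also gives $U(1)\lesssim1$. Thus $U(r)\lesssim1+K$ for the power $r$ of $M$ that lies in $(N,MN]$. For this $r$, the set $E$ is a single $r$-block and $u(r)\lesssim(1+K)/w$.
\end{proof}

\subsection{Estimates on covariances and third cumulants}

We identify events with their indicator functions, and denote the third cumulant by
\[
\kappa(f,g,h):=\nu\big[(f-\nu[f])(g-\nu[g])(h-\nu[h])\big].
\]
The point of the next lemma is that its bounds on $\kappa(A,B,\cdot)$ are proportional to $\Cov(A,B)$, up to a logarithm, however small this covariance is.

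\begin{lemma}\label{lem:cumulant}
Let $D\supset E$ be finite, and let $\nu$ be a strictly positive probability measure on $\{0,1\}^D$ satisfying the lattice condition. Assume that $\|X^\nu_v\|_\nu\le u|v|_2$ for all $v\in\bbR^E$.
\begin{enumerate}[label=(\alph*)]
\item Every event $A$ satisfies $\sum_{e\in E}\Cov(A,\omega_e)^2\le u^2$.
\item If $A,B$ are increasing events and $\Cov(A,B)\le t$ with $t\in(0,1]$, then
\[
\max_{e\in E}|\kappa(A,B,\omega_e)|\le2t,\qquad
\sum_{e\in E}\kappa(A,B,\omega_e)^2\le4u^2t^2\log(2/t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a random variable with values in $[0,1]$ and mean $s>0$, and let $X$ have sub-Gaussian norm at most $a$. Jensen's inequality for the probability density $F/s$ gives
\[
\exp\Big(\frac{\bbE[FX]^2}{s^2a^2}\Big)\le\frac{\bbE[F\exp(X^2/a^2)]}{s}\le\frac2s.
\]
Since $s\sqrt{\log(2/s)}$ is increasing on $(0,1]$, we get
\begin{equation}\label{eq:levelone}
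|\bbE[FX]|\le a\,t\sqrt{\log(2/t)}\qquad\text{whenever }\bbE[F]\le t\le1.
\end{equation}
For (a), take $F=\ind_A$, $X=X_v^\nu$ and $t=1$, and maximise over unit vectors $v$.

For (b), let $\omega,\omega'$ be independent with law $\nu$, and set
\[
F:=\tfrac12\,\bbE\big[(\ind_A(\omega)-\ind_A(\omega'))(\ind_B(\omega)-\ind_B(\omega'))\ \big|\ \omega+\omega'\big].
\]
Clearly $F\le1$. We claim that $F\ge0$. Fix $\omega+\omega'\in\{0,1,2\}^D$, and let $J$ be the set of edges where it equals $1$. The pair $(\omega,\omega')$ is then determined by $x:=\omega|_J$, with $\omega'|_J=1-x$. The conditional law of $x$ is proportional to $\nu[\omega]\nu[\omega']$, so it is invariant under $x\mapsto1-x$. This map exchanges $\vee$ and $\wedge$, so both factors satisfy the lattice condition as functions of $x$, and so does their product. The two differences in the definition of $F$ are increasing in $x$. They change sign under $x\mapsto1-x$, and hence have conditional mean zero. The FKG inequality now gives $F\ge0$.

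The variable $X_v^\nu(\omega)+X_v^\nu(\omega')$ is a function of $\omega+\omega'$. Expanding the products and using independence, we obtain
\[
\bbE[F]=\Cov(A,B),\qquad
\bbE\big[F\cdot(X^\nu_v(\omega)+X^\nu_v(\omega'))\big]=\sum_{e\in E}v_e\,\kappa(A,B,\omega_e).
\]
If $v$ is a coordinate vector, then $|X_v^\nu|\le1$, which gives the first bound. The second follows from \eqref{eq:levelone} with $a=2u$, by maximising over unit vectors $v$.
\end{proof}

\section{Bounded and exactly centred perturbations}\label{sec:bounded}

\subsection{Statement of the result and setup of the proof}

We first treat a single rectangle, with disorder that is bounded and centred in the variable $\ell(p)$. Fix a $2$ by $1$ rectangle $\calR$ of size $8\le R\le N/4$, placed so that $\calR'\subset[0,N]^2$. Let $E$ be the edge set of $\calR'$ and let $n:=|E|$.

\begin{proposition}\label{prop:bounded}
There exist $C_1,c>0$ with the following property. Let $\lambda\ge C_1\log N$, and let $(\bh_e)_{e\in E}$ be independent random variables such that
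\begin{equation}\label{eq:h}
\bE[\bh_e]=0,\qquad|\bh_e|\le w/\lambda,\qquad\bE[\bh_e^2]\le w^2/\lambda^4.
\end{equation}
Then, with probability $1-O(e^{-c\lambda})$, the inequalities \eqref{eq:RSW} hold for $\calR$ in every environment $\up$ such that
\begin{equation}\label{eq:slack}
|\ell(p_e)-\ell(p_c)-\bh_e|\le\eta\W/2\qquad\text{for all }e\in E.
\end{equation}
\end{proposition}

We keep these assumptions until the end of the section, with $C_1$ large. In particular $|\bh_e|\le\frac12$ and $\lambda\ge1+\log n$.

Define $p_\pm$ by $\ell(p_\pm)=\ell(p_c)\pm\eta\W$, and let $\nu_0$ be either $\phi_{p_-}$ or $\phi_{p_+}$. Let $e_1,\dots,e_n$ be a uniform ordering of $E$, independent of the $\bh_e$, and let $\calF_k:=\sigma(e_i,\bh_{e_i}:i\le k)$. Define probability measures $\nu_1,\dots,\nu_n$ by
\begin{equation}\label{eq:tilt}
\frac{\mathrm d\nu_{k+1}}{\mathrm d\nu_k}(\omega):=1+\bh_e\,(\omega_e-\nu_k[\omega_e]),\qquad e=e_{k+1}.
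\end{equation}
This density is a positive function of $\omega_e$ alone. Therefore $\nu_k=\phi_{\up(k)}$ for an $\calF_k$-measurable environment $\up(k)$, and step $k+1$ changes only the parameter of $e=e_{k+1}$. Write $\Cov_k$ and $\kappa_k$ for covariances and cumulants under $\nu_k$. A direct calculation, given in the Appendix, shows that for this edge $e$ and all events $A,B$,
\begin{align}
\ell(p_e(k+1))-\ell(p_e(k))&=\bh_e+\big(\nu_k[\omega_e]-\tfrac12\big)\bh_e^2+O(|\bh_e|^3),\label{eq:dparam}\\
\nu_{k+1}[A]-\nu_k[A]&=\bh_e\,\Cov_k(A,\omega_e),\label{eq:dprob}\\
\Cov_{k+1}(A,B)-\Cov_k(A,B)&=\bh_e\,\kappa_k(A,B,\omega_e)-\bh_e^2\,\Cov_k(A,\omega_e)\Cov_k(B,\omega_e).\label{eq:dcov}
\end{align}
If $A$ and $B$ are increasing, the quantity subtracted in \eqref{eq:dcov} is non-negative by FKG. We only need upper bounds on covariances, so it can be dropped, and no drift remains to be estimated.

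\subsection{Stability of the tilted measures}

One estimate covers all the martingales that we meet. The random ordering is what allows it to be stated in terms of Euclidean norms.

\begin{lemma}\label{lem:martingale}
Let $t>0$ and $K\ge1$. For $0\le k<n$, let $a_k\in\bbR^E$ be $\calF_k$-measurable, with
\begin{equation}\label{eq:ak}
|a_k|_\infty\le Kt/w,\qquad|a_k|_2\le K\lambda t/w.
\end{equation}
Then $M_k:=\sum_{i<k}\bh_{e_{i+1}}a_i(e_{i+1})$ satisfies $\bP[\max_{k\le n}|M_k|\ge t]\le2\exp(-\lambda/(4K^2))$.
\end{lemma}

\begin{proof}
Given $\calF_k$, the edge $e_{k+1}$ is uniform among the $n-k$ remaining edges, whose variables keep their original laws. By \eqref{eq:h}, $M$ is thus a martingale with increments bounded by $b:=Kt/\lambda$, and its conditional variances sum to at most
\[
\sum_{k<n}\frac{w^2}{\lambda^4}\,\frac{|a_k|_2^2}{n-k}\le\frac{K^2t^2(1+\log n)}{\lambda^2}\le\frac{K^2t^2}{\lambda}=:V.
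\]
Freedman's inequality \cite{Fre} bounds the probability by $2\exp(-t^2/(2V+2bt))$.
\end{proof}

\begin{lemma}\label{lem:stability}
Let $\calS$ be an event determined by the edges of $E$. With probability $1-O(e^{-c\lambda})$, one has for all $k\le n$ and $e\in E$
\[
|\nu_k[\calS]-\nu_0[\calS]|\le\delta,\qquad|\nu_k[\omega_e]-\nu_0[\omega_e]|\le w\sqrt\Gamma.
\]
\end{lemma}

\begin{proof}
Let $\calI$ be the family of the $O(N^3)$ increasing events
\[
\{\omega_e=1\},\qquad\scrO(\Lambda_r(e)),\qquad\scrO^\star(\Lambda_r(e))^c\qquad(e\in E,\ 1\le r\le N).
\]
For $A,B\in\calI$, put $t_{A,B}:=\Cov_0(A,B)+N^{-4}\in[N^{-4},\frac12]$. Let the breaking time $T_b$ be the first $k\le n$ at which one of the inequalities
\begin{equation}\label{eq:good}
|\nu_k[A]-\nu_0[A]|\le\delta,\qquad\Cov_k(A,B)\le2t_{A,B}\qquad(A,B\in\calI)
\end{equation}
fails, with $T_b=\infty$ if there is none.

\paragraph{Step 1: Linear statistics are sub-Gaussian before $T_b$.}
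Let $k<T_b$, $e\in E$ and $r\le N$, and write $\scrO,\scrO^\star$ for the two circuit events around $\Lambda_r(e)$. Both have $\nu_k$-probability at least $\delta$, by Theorem \ref{thm:DCM}(iv) and \eqref{eq:good}. They depend only on edges outside $\Lambda_r(e)$, so their covariances with $\omega_e$ under $\nu_0$ are at most $\Delta_{p_\pm}(r)\lesssim\Delta(r)$ in absolute value. Also $N^{-4}\lesssim\Delta(r)$ by Theorem \ref{thm:DCM}(i). Hence \eqref{eq:circuit} and \eqref{eq:good} give
\begin{align*}
\phi^1_{\Lambda_{2r}(e),\up(k)}[\omega_e]-\phi^0_{\Lambda_{2r}(e),\up(k)}[\omega_e]
&\le\nu_k[\omega_e\mid\scrO]-\nu_k[\omega_e\mid\scrO^\star]\\
&=\frac{\Cov_k(\omega_e,\scrO)}{\nu_k[\scrO]}+\frac{\Cov_k(\omega_e,(\scrO^\star)^c)}{\nu_k[\scrO^\star]}\lesssim\Delta(r).
\end{align*}
By Lemma \ref{lem:subgaussian}, we may apply Lemma \ref{lem:cumulant} with $u\lesssim1/w$ to the marginal of $\nu_k$ on any finite set containing $E$.

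\paragraph{Step 2: Bounding the coefficients of the martingales.}
We introduce three kinds of vectors $(a_k(f))_{f\in E}$, each with a threshold $t$. They are given by the formulas below for $k<T_b$, and are set to zero for $k\ge T_b$.
\begin{itemize}
\item For $A\in\calI\cup\{\calS\}$, take $a_k(f)=\Cov_k(A,\omega_f)$ and $t=\delta$. Lemma \ref{lem:cumulant}(a) gives $|a_k|_2\lesssim t/w$.
\item For $A,B\in\calI$, take $a_k(f)=\kappa_k(A,B,\omega_f)$ and $t=t_{A,B}$. Lemma \ref{lem:cumulant}(b) and \eqref{eq:good} give $|a_k|_\infty\le4t\lesssim t/w$ and $|a_k|_2\lesssim\sqrt{\log N}\;t/w$.
\item For $e\in E$, take $a_k(f)=\Cov_k(\omega_e,\omega_f)$ and $t=w\sqrt\Gamma$. These covariances are non-negative, so \eqref{eq:good} and Theorem \ref{thm:DCM}(iii) give
\[
|a_k|_2^2\lesssim1+\sum_{r\le N}r\Delta(r)^4\lesssim\Gamma=(t/w)^2.
\]
\end{itemize}
In all three cases \eqref{eq:ak} holds with a constant $K$ that depends only on $q$.

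\paragraph{Step 3: Concluding that $T_b=\infty$.}
We have defined $O(N^6)$ martingales. If $C_1$ is large, Lemma \ref{lem:martingale} shows that, with probability $1-O(e^{-c\lambda})$, each of them stays below its threshold in absolute value. On this event, summing \eqref{eq:dprob} and \eqref{eq:dcov} shows that \eqref{eq:good} and the two inequalities of the lemma hold for every $k\le T_b\wedge n$, including the last one. Since \eqref{eq:good} would fail at a finite $T_b$, we have $T_b=\infty$.
\end{proof}

\subsection{Completing the proof of Proposition \ref{prop:bounded}}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
Fix $\bullet\in\{h,v\}$. Take $\nu_0=\phi_{p_-}$ and $\calS=\scrC_\bullet(\calR)\cap\scrO^\star(\calR)$, and work on the event of Lemma \ref{lem:stability}. Since $p_-<p_c$, we have $\nu_0[\omega_e]\le\frac12$, and so $\nu_k[\omega_e]-\frac12\le w\sqrt\Gamma$ for all $k$ and $e$. Each edge is updated exactly once, so \eqref{eq:dparam} gives
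\[
\ell(p_e(n))\le\ell(p_c)-\eta\W+\bh_e+\frac{w^3\sqrt\Gamma}{\lambda^2}+O\Big(\frac{w^3}{\lambda^3}\Big).
\]
Because $w^3\lesssim w^3\sqrt\Gamma=\W$, the last two terms add up to at most $\eta\W/2$ when $C_1$ is large. This is where the cube root comes from. Every $\up$ satisfying \eqref{eq:slack} therefore dominates $\up(n)$ on $E$. By monotonicity, \eqref{eq:circuit} and Theorem \ref{thm:DCM}(iv),
\[
\phi^0_{\calR',\up}[\scrC_\bullet(\calR)]\ge\phi^0_{\calR',\up(n)}[\scrC_\bullet(\calR)]\ge\nu_n[\calS]\ge\nu_0[\calS]-\delta\ge\delta.
\]

For dual crossings, take $\nu_0=\phi_{p_+}$ and $\calS=\scrC^\star_\bullet(\calR)\cap\scrO(\calR)$. Now $\nu_k[\omega_e]-\frac12\ge-w\sqrt\Gamma$, and the same computation gives $\ell(p_e(n))\ge\ell(p_c)+\bh_e+\eta\W/2\ge\ell(p_e)$. As $\scrC^\star_\bullet(\calR)$ is decreasing,
\[
\phi^1_{\calR',\up}[\scrC^\star_\bullet(\calR)]\ge\phi^1_{\calR',\up(n)}[\scrC^\star_\bullet(\calR)]\ge\nu_n[\calS]\ge\delta.
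\]
A union bound over these four uses of Lemma \ref{lem:stability} ends the proof.
\end{proof}

\section{General random variables satisfying $(\star)^{\rm A}_N$ or $(\star)^{\rm B}_N$}\label{sec:general}

It remains to truncate the environment. If $\Sigma_\fp=0$ the model is critical, so we assume that $\Sigma_\fp>0$ and put $\theta:=(w/\Sigma_\fp)^{1/2}$. The following statement covers both centrings.

\begin{proposition}\label{prop:general}
There exist $\delta=\delta(q)>0$ and $c,c_2,C_2>0$ with the following property. Assume that $\fp$ satisfies conditions 1 and 3 of Definition \ref{def:env}, that $\theta\ge C_2\log N$, and that
\begin{equation}\label{eq:bias}
\big|\bE[\bp_e]-p_c+\mu(q)\sigma_e^2\big|\le c_2\W\qquad\text{for all }e\in E_N.
\end{equation}
Then $\bP[\phi_{\bbT_N,\fp}\notin\mathrm{RSW}(\delta,N)]\lesssim e^{-c\theta}$.
\end{proposition}

\begin{proof}
Let $Z_e:=\bp_e-p_c$ and $Y_e:=Z_e\ind\{|Z_e|\le w/\theta\}$. Since $w/\theta=\theta\Sigma_\fp$, condition 3 gives $\bP[Y_e\ne Z_e]\lesssim e^{-c_0\theta}$. It also gives $\bE[Z_e^4]\lesssim1$. For $C_2$ large we have $p_c+Y_e\in[\frac14,\frac34]$. As
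\[
\frac{\ell''(p_c)}{2\ell'(p_c)}=\frac{2p_c-1}{2p_c(1-p_c)}=\mu(q),
\]
Taylor's formula reads
\[
\mathbf g_e:=\ell(p_c+Y_e)-\ell(p_c)=\ell'(p_c)\big(Y_e+\mu(q)Y_e^2\big)+O(|Y_e|^3).
\]
By Cauchy--Schwarz, the first two moments of $Y_e$ differ from those of $Z_e$ by $O(e^{-c_0\theta/2})$. Hence \eqref{eq:bias} gives
\[
|\bE[\mathbf g_e]|\lesssim c_2\W+e^{-c_0\theta/2}+w^3/\theta^3.
\]
Since $\W\ge N^{-2}$ and $w^3\lesssim\W$, we get $|\bE[\mathbf g_e]|\le\eta\W/2$ for $c_2$ small and $C_2$ large.

Put $\bh_e:=\mathbf g_e-\bE[\mathbf g_e]$. Then $|\bh_e|\lesssim w/\theta$ and $\bE[\bh_e^2]\lesssim\Sigma_\fp^2=w^2/\theta^4$, so \eqref{eq:h} holds with $\lambda$ a small fixed multiple of $\theta$. For $C_2$ large, $\lambda\ge C_1\log N$. The environment $(p_c+Y_e)_e$ satisfies \eqref{eq:slack}. By Proposition \ref{prop:bounded}, it satisfies \eqref{eq:RSW} in each given rectangle of size $8\le R\le N/4$, with probability $1-O(e^{-c\lambda})$. In rectangles of size $R<8$ it satisfies \eqref{eq:RSW} deterministically, after decreasing $\delta$, because its parameters lie in $[\frac14,\frac34]$.

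There are $O(N^3)$ rectangles and $2N^2$ edges in $\bbT_N$. The probability of failure is thus $O(N^3e^{-c\lambda}+N^2e^{-c_0\theta})$, and the powers of $N$ are absorbed when $C_2$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Under $(\star)^{\rm A}_N$, the left side of \eqref{eq:bias} is $\mu(q)\sigma_e^2\lesssim c^2\W$. By Lemma \ref{lem:window},
\[
\theta\gtrsim N^{\alpha/12}\big(\W^{1/2}/\Sigma_\fp\big)^{1/2}\gtrsim c^{-1/2}\log N.
\]
For $c$ small, Proposition \ref{prop:general} applies and gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The hypothesis on $\Sigma_\fp$ means that $\theta\ge c^{-1/2}\log N$. Under $(\star)^{\rm B}_N$, the left side of \eqref{eq:bias} is $O(\sigma_e^3)\lesssim c^3w^3\lesssim c^3\W$. For $c$ small, Proposition \ref{prop:general} applies and gives the stated bound.
\end{proof}

\appendix
\section{Computations}

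\begin{proof}[Proof of Lemma \ref{lem:window}]
Let $r\le N$. Since $\Delta$ is non-increasing, $\Gamma\ge\frac12r^2\Delta(r)^4$. By Theorem \ref{thm:DCM}(i),
\[
(r\Delta(r))^3=r^2\Delta(r)\cdot r\Delta(r)^2\lesssim(r/N)^\alpha\,\W^{-1}\sqrt\Gamma=(r/N)^\alpha w^{-3}.
\]
The same item gives
\[
\Gamma\W=\sum_{r\le N}\frac{\Delta(r)^3}{r}\cdot r^2\Delta(r)\W\lesssim\sum_{r\le N}r^{-1-3\alpha}(r/N)^\alpha\lesssim N^{-\alpha},
\]
and so $w^6=\W^3/(\Gamma\W)\gtrsim N^\alpha\W^3$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:dparam}--\eqref{eq:dcov}]
Write $h=\bh_e$ and $m=\nu_k[\omega_e]$. The density \eqref{eq:tilt} equals $1+h(1-m)$ if $e$ is open and $1-hm$ if $e$ is closed. It therefore adds to $\ell(p_e)$ the quantity
\[
\log\frac{1+h(1-m)}{1-hm}=h+\frac{m^2-(1-m)^2}{2}\,h^2+O(|h|^3),
\]
which is \eqref{eq:dparam}. For every bounded $f$, \eqref{eq:tilt} gives $\nu_{k+1}[f]=\nu_k[f]+h\,\Cov_k(f,\omega_e)$, and this contains \eqref{eq:dprob}. Now take $f=\ind_A-\nu_k[A]$ and $g=\ind_B-\nu_k[B]$. Then
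\[
\nu_{k+1}[fg]=\Cov_k(A,B)+h\,\kappa_k(A,B,\omega_e),\qquad
\nu_{k+1}[f]\,\nu_{k+1}[g]=h^2\,\Cov_k(A,\omega_e)\Cov_k(B,\omega_e).
\]
Subtracting gives \eqref{eq:dcov}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} M. Aizenman and J. Wehr, Rounding effects of quenched randomness on first-order phase transitions, \emph{Comm. Math. Phys.} 130 (1990), 489--528.

\bibitem{AKV} N. Anari, F. Koehler and T.-D. Vuong, Trickle-down in localization schemes and applications, arXiv:2407.16104 (2024).

\bibitem{AM} E. Avérous and R. Mahfouf, The near-critical random bond FK-percolation model, arXiv:2509.08938 (2025).

\bibitem{BDC} V. Beffara and H. Duminil-Copin, The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$, \emph{Probab. Theory Related Fields} 153 (2012), 511--542.

\bibitem{BG} J. van den Berg and A. Gandolfi, BK-type inequalities and generalized random-cluster representations, \emph{Probab. Theory Related Fields} 157 (2013), 157--181.

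\bibitem{CP} S. H. Chan and I. Pak, Multivariate correlation inequalities for $P$-partitions, \emph{Pacific J. Math.} 323 (2023), 223--252.

\bibitem{CE} Y. Chen and R. Eldan, Localization schemes: a framework for proving mixing bounds for Markov chains, arXiv:2203.04163 (2022).

\bibitem{DCM} H. Duminil-Copin and I. Manolescu, Planar random-cluster model: scaling relations, \emph{Forum Math. Pi} 10 (2022), e23.

\bibitem{DST} H. Duminil-Copin, V. Sidoravicius and V. Tassion, Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$, \emph{Comm. Math. Phys.} 349 (2017), 47--107.

\bibitem{Eld} R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, \emph{Geom. Funct. Anal.} 23 (2013), 532--569.

\bibitem{Fre} D. A. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975), 100--118.

\bibitem{Gan} A. Gandolfi, FKG (and other inequalities) via (generalized) FK representation (and iterated folding), arXiv:1801.00621 (2018).

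\bibitem{Gri} G. Grimmett, \emph{The Random-Cluster Model}, Springer, 2006.

\bibitem{KR} S. Karlin and Y. Rinott, Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions, \emph{J. Multivariate Anal.} 10 (1980), 467--498.

\bibitem{Kes} H. Kesten, Scaling relations for 2D-percolation, \emph{Comm. Math. Phys.} 109 (1987), 109--156.

\bibitem{LWZ} H. Liu, B. Wu and Z. Zhuang, Mixing rate exponent of planar Fortuin--Kasteleyn percolation, arXiv:2502.09950 (2025).

\bibitem{Mah} R. Mahfouf, The near critical random bond Ising model via embedding deformation, arXiv:2509.08928 (2025).

\bibitem{MT} \emph{Mixing-rate and thermal exponents for planar random-cluster models}, preprint, arXiv:2612.12312 (2026).

\bibitem{OAI} OpenAI, Quenched SLE universality for weakly disordered FK--Ising interfaces, preprint, github.com/openai/math (2026).

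\bibitem{SS} Z.-Y. Su and X. Sun, The rounding length of the planar random-bond Potts model, arXiv:2612.07742 (2026).

\bibitem{Tal} M. Talagrand, How much are increasing sets positively correlated?, \emph{Combinatorica} 16 (1996), 243--258.

\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}, first edition, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
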